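\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{condition}[theorem]{Condition}

\title{A Short Proof of Near-Optimal Resource Allocation\\ in Practical Full-Duplex Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact full-duplex receiver cancels its self-interference well only near one tunable frequency. Mara\v{s}evi\'c, Zhou, Krishnaswamy, Zhong, and Zussman proposed to choose this frequency and the OFDM power levels by solving a biconvex program at each of polynomially many trial frequencies. Their main guarantee is that exact solutions of these programs maximize the sum rate up to an additive $\epsilon$. We give a \emph{short, derivative-free proof of this guarantee}, based on clipping the power levels. One correction is unavoidable: we show that the guarantee is false for the published list of trial frequencies, and for any list that ignores the link parameters. We replace the list and \emph{keep the hypotheses, the biconvex program, and the conclusion unchanged}. We also revisit the claim that, at high SINR, the canceller should be tuned to the middle of the band. We prove it for every odd number of channels and show that it can fail for every even number.
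\end{abstract}

\section{Introduction}

A full-duplex (FD) station transmits and receives in the same band at once, so its performance depends on how much self-interference (SI) survives cancellation. In a compact receiver, self-interference cancellation (SIC) is strongest at one frequency and deteriorates away from it. This frequency therefore has to be selected together with the uplink (UL) and downlink (DL) power levels.

Mara\v{s}evi\'c \emph{et al.}\ \cite{MZKZZ} modeled this problem for $K$ OFDM channels. Their algorithm, \textsc{MaximumRate}, runs through a list of positions $c$ of the maximum SIC frequency and optimizes the power levels at each. Its guarantee \cite[Lemma VI.6]{MZKZZ}, which we take as the main theorem of that paper, has two parts. Under two technical conditions, the problem for fixed $c$ is biconvex. If these biconvex problems are solved globally, the best of their solutions is within $\epsilon$ of the joint optimum.

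The argument in \cite{MZKZZ} differentiates the sum rate twice in the power levels and twice in $c$. It then localizes the maxima in $c$, estimates inflection points, and bounds the slope by a harmonic sum. We show that \emph{none of these steps is needed}.

\subsection{Summary of Contributions}

\noindent\textbf{Single-Channel Results.} One factorization of the sum rate gives biconcavity, which is the only single-channel fact that the main theorem uses. It also gives the full-power result and the 1b/s/Hz bound of \cite{MZKZZ}.

\noindent\textbf{Multi-Channel Results.} Our main contribution is the proof of Theorem \ref{thm:main}. The technical conditions amount to a cap on each power level. To move an allocation from one frequency to another, we clip it to the new caps. The rate lost is at most the distance between two points of an explicit curve (Lemma \ref{lem:clip}), and this curve is short because its coordinates are piecewise monotone. Sampling the curve proves the theorem.

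The statement of \cite{MZKZZ} cannot be proved literally. With the published uniform grid, the error of \textsc{MaximumRate} is unbounded (Proposition \ref{prop:false}). Theorem \ref{thm:main} differs from that statement only in the list of trial frequencies. For $\epsilon\le1$, our list has $O(K\log(2+\Gamma)/\epsilon)$ entries, where $\Gamma$ is the largest signal-to-noise ratio (SNR), while the published one has $O(K\log K/\epsilon)$. If the technical conditions do not bind, a uniform grid of the latter size works, provided that it contains the integers (Proposition \ref{prop:uniform}).

\noindent\textbf{High SINR Results.} Under the approximation of high signal-to-interference-plus-noise ratio (SINR), \cite[Lemma VI.9]{MZKZZ} asserts that $c=(K+1)/2$ is optimal. We prove this for odd $K$. For even $K$ we disprove it and bound the loss (Theorem \ref{thm:high}). The main theorem does not depend on these results.

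\subsection{Organization of the Paper}

Sections \ref{sec:related} and \ref{sec:model} cover earlier work and the model. Section \ref{sec:single} treats one channel. Section \ref{sec:ofdm} proves the main theorem and states the high SINR results, and Section \ref{sec:conclusion} lists the remaining questions. The counterexamples and the high SINR proofs are in the appendix.

\section{Related Work}\label{sec:related}

The model, the technical conditions, and the reduction to biconvex programs are due to \cite{MZKZZ}, whose extended version we follow in numbering. The follow-up \cite{MZ} studies capacity regions for a given SI profile, with the normalization of power levels that we adopt. We know of no other proof, and no earlier correction, of the frequency selection results in \cite{MZKZZ}.

On one channel, the optimality of on--off power levels is the binary power control theorem for two interfering links \cite{GGOK}.

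Sampling a monotone function each time it changes by a fixed factor is a standard device; see the approximation sets of Halman \emph{et al.}\ \cite{HKMOS}. Related approximation schemes for parametric optimization appear in \cite{HHRT} and, with parameter-dependent constraints, in \cite{NRTW}. Those two papers assume linear dependence on the parameters. What we add is the clipping estimate that lets the device be used for the FD sum rate.

The integral (\ref{eq:mp}) in the high SINR proof is a form of the Verd\'u--Shamai formula for the Marchenko--Pastur law \cite{VS}. We verify it directly. No result of the papers above is used without proof.

\section{Model}\label{sec:model}

A mobile station (MS) and a base station (BS) share channels $k=1,\dots,K$. Let $x_k$ and $y_k$ be the fractions of their respective power budgets spent on channel $k$:
\begin{equation}\label{eq:budget}
x,y\ge0,\qquad \textstyle\sum_k x_k\le1,\qquad \sum_k y_k\le1.
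\end{equation}

\subsection{Remaining SI}

Relative to noise, the remaining SI on channel $k$ is $hy_k$ at the BS and $s_kx_k$ at the MS, where
\[
s_k=s_k(c)=g(k-c)^2
\]
and $c\in\mathbb R$ is the position of the maximum SIC frequency. In the notation of \cite{MZKZZ}, $g=g_m\overline{P_m}/N_m$ and $h=g_b\overline{P_b}/N_b$.

\subsection{Sum Rate}

Let $a_k=h_{mb,k}\overline{P_m}/N_b$ and $b_k=h_{bm,k}\overline{P_b}/N_m$ be the UL and DL SNRs at full power. The link parameters $a_k,b_k,g,h$ are arbitrary positive numbers. The objective is $r(c,x,y)=\sum_k r_k$, where
\begin{equation}\label{eq:rate}
r_k=\log\Big(1+\frac{a_kx_k}{1+hy_k}\Big)+\log\Big(1+\frac{b_ky_k}{1+s_kx_k}\Big).
\end{equation}
The two terms are the UL and DL rates, and $\log$ has base 2. We also set
\[
R=\textstyle\sum_k\log\big((1+a_k)(1+b_k)\big).
\]
Running times count arithmetic operations, roundings, and evaluations of elementary functions.

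\section{Single Channel FD}\label{sec:single}

Drop the index $k$ and regard $s\ge0$ as given. For fixed $y$, put $A=a/(1+hy)$ and $B=by$. Then
\begin{equation}\label{eq:factor}
2^r=\frac{1+Ax}{1+sx}\,(1+B+sx).
\end{equation}
The best time-division rate is $r_{\mathrm{TDD}}=\log(1+\max\{a,b\})$.

\subsection{Power Allocation}

\begin{lemma}
If $r>r_{\mathrm{TDD}}$ somewhere on $[0,1]^2$, then $r$ is maximized at $x=y=1$.
\end{lemma}
\begin{IEEEproof}
By (\ref{eq:factor}), $2^r\le\tau$ means $(1+Ax)(1+B+sx)-\tau(1+sx)\le0$. The left side is convex in $x$, so this holds on $[0,1]$ if it holds at the endpoints. The same applies to $y$. Hence some corner is optimal, and the corners other than $(1,1)$ have $r\le r_{\mathrm{TDD}}$.
\end{IEEEproof}

\subsection{Sum Rate Biconcavity}

\begin{proposition}\label{prop:concave}
If $s(1+hy)\le a$, then $r$ is strictly concave and strictly increasing in $x$. If $h(1+sx)\le b$, the same holds in $y$. If either inequality fails, then $r<r_{\mathrm{TDD}}+1$.
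\end{proposition}
\begin{IEEEproof}
If $s\le A$, both $1+(A-s)x/(1+sx)$ and $1+B+sx$ are concave and nondecreasing in $x$, and at least one is strictly increasing. By (\ref{eq:factor}), $r$ is the sum of their logarithms. If $s>A$, then (\ref{eq:factor}) gives $2^r\le1+Ax+B\le1+a+b<2\cdot2^{r_{\mathrm{TDD}}}$. The claims for $y$ are symmetric.
\end{IEEEproof}

\section{OFDM Bidirectional Links}\label{sec:ofdm}

\subsection{Analysis of Sum Rate}

\subsubsection{Dependence on Channel Power Levels}

In our notation, Conditions VI.2 and VI.5 of \cite{MZKZZ} are parts (a)--(b) and part (c), respectively, of the following.

\begin{condition}\label{cond}
For every $k$:\\
(a) $s_k(1+hy_k)\le a_k$ if $s_k<a_k$, and $x_k=0$ if $s_k\ge a_k$;\\
(b) $h(1+s_kx_k)\le b_k$ if $h<b_k$, and $y_k=0$ if both $h\ge b_k$ and $s_k<a_k$;\\
(c) $g(1+hy_k)\le a_k$ if $g<a_k$, and $x_k=0$ if $g\ge a_k$.
\end{condition}

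The subroutine of \textsc{MaximumRate} solves the program
\begin{equation}\label{eq:program}
V(c)=\max_{x,y}\{r(c,x,y):\text{(\ref{eq:budget}) and Condition \ref{cond}}\}.
\end{equation}

Given (\ref{eq:budget}), part (c) says that $x_k\le\bar X_k$ and $y_k\le\bar Y_k$, for constants $\bar X_k,\bar Y_k\in[0,1]$ independent of $c$. The whole condition says that $x_k\le X_k$ and $y_k\le Y_k$, with the following \emph{caps}:
\begin{itemize}
\item If $s_k\ge a_k$, then $(X_k,Y_k)=(0,\bar Y_k)$.
\item If $s_k<a_k$ and $h\ge b_k$, then $(X_k,Y_k)=(\bar X_k,0)$.
\item Otherwise, reading division by zero as $+\infty$,
\end{itemize}
\begin{equation}\label{eq:caps}
X_k=\min\Big\{\bar X_k,\frac{b_k-h}{hs_k}\Big\},\quad
Y_k=\min\Big\{\bar Y_k,\frac{a_k-s_k}{hs_k}\Big\}.
\end{equation}

\begin{observation}\label{obs:biconvex}
Program (\ref{eq:program}) is biconvex: its feasible set is a product of two nonempty polytopes, on which $r$ is concave in $x$ for fixed $y$ and in $y$ for fixed $x$.
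\end{observation}
\begin{IEEEproof}
The caps and (\ref{eq:budget}) define the polytopes. In the first two cases above, one variable is zero and $r_k$ is the logarithm of an affine function of the other. In the third, (a) and (b) are the hypotheses of Proposition \ref{prop:concave}.
\end{IEEEproof}

\subsubsection{Dependence on Maximum SIC Frequency}

Since $x_k=0$ whenever $s_k\ge a_k$, we may replace $s_k$ in (\ref{eq:rate}) by $\sigma_k=\min\{s_k,a_k\}$ for feasible allocations. Let $w(c)\in\mathbb R^{3K}$ have the coordinates
\begin{equation}\label{eq:w}
\log(1+a_kX_k),\quad\log(1+b_kY_k),\quad\log(1+\sigma_k).
\end{equation}

\begin{lemma}\label{lem:clip}
For all $c,c'\in\mathbb R$,
\[
V(c)-V(c')\le\|w(c)-w(c')\|_1.
\]
\end{lemma}
\begin{IEEEproof}
For $p\ge q\ge0$ and $0\le t\le1$ we have
\begin{equation}\label{eq:elem}
\frac{1+tp}{1+tq}\le\frac{1+p}{1+q},
\end{equation}
because this rearranges to $(1-t)(p-q)\ge0$.

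Let $(x,y)$ be optimal at $c$, and mark quantities at $c'$ by primes. The clipped allocation $x_k'=\min\{x_k,X_k'\}$, $y_k'=\min\{y_k,Y_k'\}$ is feasible at $c'$. Fix a channel, drop its index, and make three changes in turn.

\emph{Replace $x$ by $x'$.} The DL rate does not decrease. If $x$ changes, then $x'=X'<x\le X$. By (\ref{eq:elem}) with $t=1/(1+hy)$, the UL rate falls by at most $\log\frac{1+aX}{1+aX'}$.

\emph{Replace $y$ by $y'$.} Symmetrically, either nothing changes or the loss is at most $\log\frac{1+bY}{1+bY'}$.

\emph{Replace $\sigma$ by $\sigma'$.} This affects only the DL rate, which equals $\log(1+by'+\sigma x')-\log(1+\sigma x')$. It falls only if $\sigma'>\sigma$, and then by at most $\log\frac{1+\sigma'}{1+\sigma}$, by (\ref{eq:elem}) with $t=x'$.

Each loss is at most the absolute change in the corresponding coordinate (\ref{eq:w}). Sum over the channels.
\end{IEEEproof}

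\subsection{Parameter Selection Algorithms}

\subsubsection{General SINR Regime}

Algorithm \ref{alg} cuts the frequency axis wherever a coordinate of $w$ can jump or cross a multiple of $\delta$. The three expressions in Step \ref{step:S} come from solving $\sigma_k=q$, $a_kX_k=q$, and $b_kY_k=q$ for $s_k$. Step \ref{step:thin} serves only to save calls to the subroutine.

\begin{algorithm}
\small
\caption{\textsc{MaximumRate}$(\epsilon)$ with new trial frequencies}\label{alg}
\begin{algorithmic}[1]
\State Set $\delta=\epsilon/(6K)$. Let $Q_k$ consist of the numbers $2^{j\delta}-1$, $j=1,2,\dots$, that are at most $\max\{a_k,b_k\}$.
\State\label{step:S} Set $S_k=\{a_k\}\cup\big\{q,\ \frac{a_k(b_k-h)}{hq},\ \frac{a_kb_k}{b_k+hq}:q\in Q_k\big\}$.
\State Cut $\mathbb R$ at $k\pm\sqrt{s/g}$ for all $k$ and all positive $s\in S_k$. Take as candidates the cuts and one point from each remaining open interval.
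\State\label{step:thin} Scan the candidates from left to right. Keep the first. Keep a later $c$ if and only if $\|w(c)-w(c')\|_1>\epsilon/2$, where $c'$ is the last one kept.
\State Solve (\ref{eq:program}) at each kept $c$ and \textbf{return} the best $(c,x,y)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For each $c$, sum rate maximization under Condition \ref{cond} is biconvex. If the subroutine solves (\ref{eq:program}) globally, then for every $\epsilon>0$ Algorithm \ref{alg} returns a feasible $(c,x,y)$ with
\[
r(c,x,y)\ge\sup_{c^*\in\mathbb R}V(c^*)-\epsilon.
\]
It calls the subroutine at most $1+8R/\epsilon$ times, and its remaining work is polynomial in $K$ and $R/\epsilon$.
\end{theorem}
\begin{IEEEproof}
Biconvexity is Observation \ref{obs:biconvex}.

\emph{Accuracy.} On an interval containing no cut, $s_k-a_k$ keeps its sign. By (\ref{eq:caps}) and the choice of $S_k$, each of $a_kX_k$, $b_kY_k$, $\sigma_k$ is there either a constant, or the minimum of a constant and a continuous $[0,\infty]$-valued function that avoids $Q_k$. Being at most $\max\{a_k,b_k\}$, it stays between two consecutive numbers $2^{j\delta}-1$, $j\ge0$. So each coordinate of $w$ varies by at most $\delta$ on the interval.

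Thus every $w(c^*)$ is within $3K\delta=\epsilon/2$ of the value of $w$ at a candidate, and within $\epsilon$ of its value at a kept candidate. Lemma \ref{lem:clip} gives the claimed accuracy.

\emph{Cost.} As $s_k$ runs through $[0,\infty)$, the first and third coordinates in (\ref{eq:w}) are monotone with values in $[0,\log(1+a_k)]$. The second lies in $[0,\log(1+b_k)]$, is monotone for $s_k<a_k$, and is constant for $s_k\ge a_k$. Their variations, jumps included, add up to at most $2\log((1+a_k)(1+b_k))$. As $c$ runs through $\mathbb R$, $s_k$ sweeps $[0,\infty)$ twice. Hence $w$ has total $\ell_1$-variation at most $4R$. Consecutive kept candidates use up more than $\epsilon/2$ of it, so at most $1+8R/\epsilon$ are kept. Finally, there are $O(K+KR/\epsilon)$ candidates to sort, and evaluating $w$ takes $O(K)$ time.
\end{IEEEproof}

This completes the proof of the main theorem. Condition \ref{cond}(c), introduced in \cite{MZKZZ} to bound $\partial r/\partial c$, entered only through the constants $\bar X_k,\bar Y_k$, so the theorem also holds without it. To restrict the problem to $c\in[1,K]$, add the cuts $1$ and $K$ and discard the candidates outside.

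We next explain why the list had to change. The published algorithm tries the points $1+j\Delta c\in[1,K)$, where $\Delta c=\epsilon/L$ and $L=\frac{2}{\ln2}(\ln K+1+2\sqrt3)$.

\begin{proposition}\label{prop:false}
Let $G\subset[1,K]$ be a nonempty finite set, and let $\epsilon>0$. In each of the following cases there are link parameters and a point $c^*\in(1,K)$ with $V(c^*)>\max_GV+\epsilon$.\\
(i) $K=4$.\\
(ii) $K=3$, $\epsilon<2$, and $2\notin G$. Here Condition \ref{cond} can be made to hold for all $c\in[1,3]$ and all allocations (\ref{eq:budget}).
\end{proposition}

The proof is in the appendix. The two cases correspond to two gaps in \cite{MZKZZ}. The proof of Lemma VI.6 there assumes that an allocation stays feasible when $c$ moves, which fails in (i). Case (ii) applies to the published grid unless $1/\Delta c$ is an integer. It therefore refutes the bound $|\partial r/\partial c|\le L$ of Lemma VI.4, whose proof has a sign error in the root of a quadratic.

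When feasibility is not an obstacle, it is enough to align the grid with the integers.

\begin{proposition}\label{prop:uniform}
Let $N\ge2(2+\ln K)/(\epsilon\ln2)$ be an integer and $G=\{1,1+\frac1N,\dots,K\}$. For every $c\in\mathbb R$ there is $c'\in G$ with $r(c',x,y)\ge r(c,x,y)-\epsilon$ for all $x,y\ge0$.
\end{proposition}
\begin{IEEEproof}
Projecting $c$ onto $[1,K]$ increases no $s_k$, so assume $c\in[1,K]$. Round $c$ to $G$ in the direction of a nearest integer. The channels that become more distant were at distances at least $\frac12,\frac32,\dots$ from $c$. Such a channel, at distance $d$, loses at most $\log(s_k'/s_k)\le2\log(1+\frac1{Nd})\le\frac{2}{Nd\ln2}$. Now use $\sum_{j=1}^{K-1}(j-\frac12)^{-1}\le2+\ln K$.
\end{IEEEproof}

Thus, if Condition \ref{cond} does not lower the optimum at the points of this grid, searching it is $\epsilon$-optimal even among allocations that violate the condition.

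\subsubsection{High SINR Regime}

Deleting the leading $1$ inside both logarithms in (\ref{eq:rate}) gives the approximation
\begin{equation}\label{eq:high}
\tilde r=\sum_k\log\frac{a_kb_k}{(1/y_k+h)(1/x_k+s_k)},
\end{equation}
which is maximized over $c\in\mathbb R$ and positive $x,y$ subject only to (\ref{eq:budget}). The solution proposed in \cite{MZKZZ} is $\bar c=(K+1)/2$, $y_k^*=1/K$, and the positive numbers $x_k^*$ determined, together with $\mu>0$, by
\begin{equation}\label{eq:water}
x_k^*+s_k(\bar c)(x_k^*)^2=\mu,\qquad\textstyle\sum_kx_k^*=1.
\end{equation}

\begin{theorem}\label{thm:high}
(i) For odd $K$, $(\bar c,x^*,y^*)$ is the unique maximizer of $\tilde r$.\\
(ii) For even $K$, its value is within $2\log\coth\frac{\pi}{2\sqrt{g\mu}}$ of the optimum.\\
(iii) For each even $K$ and all sufficiently large $g$, no maximizer has $c=\bar c$.
\end{theorem}

\begin{corollary}\label{cor:time}
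For odd $K$ and $0<\epsilon\le1/2$, $\tilde r$ can be maximized up to an additive $\epsilon$ in $O(K\log(1/\epsilon))$ time.
\end{corollary}

Both proofs are in the appendix. Part (iii) contradicts \cite[Lemma VI.9]{MZKZZ}, whose proof applies its claim (K3) with the inequality reversed. The numerical study in \cite{MZKZZ} uses $K\in\{9,17,33\}$, all of which are covered by part (i).

\section{Conclusion and Future Work}\label{sec:conclusion}

Once the trial frequencies are adapted to the link, the guarantee for \textsc{MaximumRate} follows from clipping the power levels and from inequality (\ref{eq:elem}). As in \cite{MZKZZ}, the guarantee assumes that the biconvex programs are solved globally. We leave open whether the number of calls can be made independent of the SNRs when Condition \ref{cond} binds. We also leave open the exact range of $g$ for which the middle of the band is optimal at high SINR when $K$ is even.

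\appendix

\begin{IEEEproof}[Proof of Proposition \ref{prop:false}]
(i) Choose $c^*\in(2,3)\setminus G$, and let $\eta>0$ be its distance from $G$. Take $g\ge1$, $h=a_2=a_3=1$, all $b_k=1$, and
\[
a_1=g(c^*-1+\eta)^2,\qquad a_4=g(4-c^*+\eta)^2.
\]
At $c^*$ we have $g<s_k<a_k$ for $k=1,4$. So $x=(\frac12,0,0,\frac12)$, $y=0$ is feasible, and $V(c^*)\ge2\log(g/2)$. At a point of $G$, Condition \ref{cond}(a) forces $x_1=0$ or $x_4=0$, and part (c) forces $x_2=x_3=0$. The DL rates add up to at most $4$, so $\max_GV\le\log(1+\max\{a_1,a_4\})+4=\log g+O(1)$. Let $g\to\infty$.

(ii) Take $h=1$ and $a_k=b_k=M\ge8g+2$. For $c\in[1,3]$ we have $s_k\le4g$, so Condition \ref{cond} always holds. As $M\to\infty$ with $g$ fixed, $2^r/M^6$ tends to $\prod_k\frac{y_k}{1+y_k}\frac{x_k}{1+s_kx_k}$ uniformly on (\ref{eq:budget}). Hence $V(2)-V(c)\to\log(W(2)/W(c))$, where
\[
W(c)=\max_x\prod_{k=1}^3\frac{x_k}{1+s_k(c)x_k}.
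\]
Each factor is at most $\min\{1,1/s_k\}$. Thus $g^2W(c)\le1/4$ for $c\in\{1,3\}$, and $g^2W(c)\to0$ as $g\to\infty$ for each fixed noninteger $c$. On the other hand, $x=(g^{-1/2},1-2g^{-1/2},g^{-1/2})$ shows that $g^2W(2)\to1$. Since $G$ is finite and $2^\epsilon<4$, it suffices to take $c^*=2$, then $g$ large, and then $M$ large.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:high}]
The function $\ln(1/y+h)$ is strictly decreasing and strictly convex, so $y^*$ is the unique best $y$. By (\ref{eq:high}), it remains to minimize
\[
H(c,x)=\textstyle\sum_k\ln(1/x_k+s_k(c)).
\]

For even $K$, every $x$ has $H(\bar c,x)\ge K\ln(g/4)$, whereas $c=K/2$ with equal power levels gives $H=(K-1)\ln g+O(1)$ as $g\to\infty$. This proves (iii). For instance, when $K=2$ and $g=32$, the least value of $e^H$ at $\bar c$ is $100$, while $c=1$ with equal power levels gives $68$.

Parts (i) and (ii) follow from two claims.

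\emph{Claim 1.} Let $u=2+2\cos\theta$, and let $\mathbb E$ denote the average over $\theta\in[0,\pi]$ with density $(1-\cos\theta)/\pi$. For $t\ge0$,
\begin{equation}\label{eq:mp}
\min_{p>0}\,[\ln(1/p+t)+p]=1+\mathbb E\ln(1+ut),
\end{equation}
and the unique minimizer satisfies $p+tp^2=1$.

The derivative in $p$ is $1-1/(p+tp^2)$. This identifies the minimizer and gives the minimum $p-2\ln p$. Put $\rho=1-p=tp^2\in[0,1)$. Then $1+ut=|1+\rho e^{i\theta}|^2/p^2$, and
\[
\ln|1+\rho e^{i\theta}|^2=2\sum_{n\ge1}\frac{(-1)^{n-1}\rho^n}{n}\cos n\theta.
\]
Only $n=1$ contributes to the average, and it contributes $-\rho$. So the right side of (\ref{eq:mp}) is $1-\rho-2\ln p=p-2\ln p$.

\emph{Claim 2.} For $t>0$, let $\Pi_t(c)=\prod_k(1+t(k-c)^2)$. If $c\ne\bar c$, then $\Pi_t(c)/\Pi_t(\bar c)$ exceeds $1$ for odd $K$, and is at least $\tanh^2(\pi/\sqrt t)$ for even $K$.

Put $\xi=c-\bar c$, $\eta=t^{-1/2}$, and $z=\xi+i\eta$. The two channels $\bar c\pm j$ contribute to the ratio the factor
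\[
f_j=\frac{|j^2-z^2|^2}{(j^2+\eta^2)^2}=1+\frac{\xi^2(\xi^2+2\eta^2-2j^2)}{(j^2+\eta^2)^2}.
\]
The ratio is $T_n=(1+\xi^2/\eta^2)f_1\cdots f_n$ for $K=2n+1$, and $T_n=f_{1/2}\cdots f_{n-1/2}$ for $K=2n$. Hold $z$ fixed and vary $n$. Since $f_j\ge1$ exactly when $2j^2\le\xi^2+2\eta^2$, the sequence $T_n$ is nondecreasing up to some index and strictly decreasing afterwards. So each term is at least $T_0$ or greater than the limit. By Euler's products for the sine and the cosine, the limits in the two cases are
\begin{align*}
\frac{|\sin\pi z|^2}{\sinh^2\pi\eta}&=1+\frac{\sin^2\pi\xi}{\sinh^2\pi\eta}\ge1,\\
\frac{|\cos\pi z|^2}{\cosh^2\pi\eta}&=\frac{\cos^2\pi\xi+\sinh^2\pi\eta}{\cosh^2\pi\eta}\ge\tanh^2\pi\eta.
\end{align*}
As $T_0>1$ in the odd case and $T_0=1$ in the even case, the claim follows.

Now apply Claim 1 with $t=\mu s_k(c)$, test the minimum at $p=x_k/\mu$, and sum over $k$. Since $\sum_kx_k\le1$,
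\[
H(c,x)\ge K-K\ln\mu-1/\mu+\mathbb E\ln\Pi_{ug\mu}(c).
\]
By (\ref{eq:water}), equality holds at $c=\bar c$ exactly when $x=x^*$. Therefore
\[
H(c,x)-H(\bar c,x^*)\ge\mathbb E\ln\frac{\Pi_{ug\mu}(c)}{\Pi_{ug\mu}(\bar c)}.
\]
Since $0<u\le4$ almost everywhere, Claim 2 gives (i) and (ii).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:time}]
Assume $K\ge3$. Let $x(m,d)$ be the positive root of $x+gd^2x^2=m$, and let $S(m)=\sum_kx(m,|k-\bar c|)$, so that $S(\mu)=1$. Since $m\le S(m)\le Km$ for odd $K$, we have $\mu\in[1/K,1]$. Implicit differentiation shows that the slope of $\ln x$ lies in $[\frac12,1]$ with respect to $\ln m$, and in $[-1,0]$ with respect to $\ln d$. The first bound also holds for $\ln S$.

We maintain $|\ln(m/\mu)|\le E$, starting from $m=1$ and $E=\ln K$. In each round, estimate $S(m)$ within a factor $e^{\beta}$, where $\beta=E/4$, and divide $m$ by the estimate. The new error is at most $E/2+\beta$, so $E$ may be replaced by $3E/4$.

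To obtain the estimate, split the integer distances greedily into groups $[d,de^\beta]$ and evaluate $x$ once per group. For $\beta\ge1/K$ there are $O(1+(1+\ln(K\beta))/\beta)=O(\sqrt{K/\beta})$ groups. The costs of these rounds are therefore bounded by a geometric series with sum $O(K)$. Another $O(\log(1/\epsilon))$ rounds, each of cost $O(K)$, give $E\le\epsilon/(3K)$.

Return $\bar c$, $y^*$, and $x_k=x(me^{-E},|k-\bar c|)$. Then $e^{-2E}x_k^*\le x_k\le x_k^*$. The allocation is feasible, and by Theorem \ref{thm:high}(i) it loses at most $2EK/\ln2\le\epsilon$.
\end{IEEEproof}

\end{document}
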